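\documentclass[reqno,12pt]{amsart}
\usepackage[body={17cm,21cm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,urlcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Ga}{{\mathbb G}_a}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\Gal}{{\mathrm{Gal}}}
\newcommand{\Ker}{{\mathrm{Ker}}}
\newcommand{\ind}{{\mathrm{ind}}}
\newcommand{\x}{{\mathbf x}}
\newcommand{\y}{{\mathbf y}}
\newcommand{\z}{{\mathbf z}}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{exam}[defi]{Example}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
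\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}

\begin{document}

\title[Rational points on normic bundles in characteristic $p$]{Rational points on normic bundles of $p$-power degree in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the variety $P(t)=N_{K/k}(\z)\neq 0$ over a field of characteristic $p$, with no restriction on the degrees of the irreducible factors of $P(t)$. If $K/k$ is separable of degree a power of $p$, the variety is separably unirational as soon as it has a rational point. If moreover $k$ is a global field, $[K:k]=p$ and the factors of $P(t)$ are separable, it satisfies weak approximation outside an explicit finite set of places. When this set is empty we obtain Colliot-Th\'el\`ene's conjecture. This happens for irreducible polynomials of arbitrarily large degree, over any finite field of constants.
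\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field, $K$ an \'etale $k$-algebra and $P(t)\in k[t]$ a nonconstant polynomial. This article is about the rational points of the smooth variety $U$ given by
\begin{equation}\label{eq:norm}
P(t)=N_{K/k}(\z)\neq 0.
\end{equation}

Over a number field, a conjecture of Colliot-Th\'el\`ene \cite{CT03} predicts that the Brauer--Manin obstruction accounts for every failure of the Hasse principle and of weak approximation on a smooth proper model of $U$. The relevant Brauer group was studied in \cite{CHS}, and Wei \cite{Wei22} showed how to compute it in general. The conjecture is known for Ch\^atelet surfaces \cite{CTSSD87}, for $[K:k]=3$ and $\deg P\leq 3$ \cite{CTS89}, and, over $\Q$, for $P(t)$ quadratic \cite{BHB,DSW} or split \cite{HBS,BM}. For special fields $K/\Q$, sieve methods handle factors of degree at most $3$ \cite{Irv,Shu}. Achenjang and Woo \cite{AW} treat quadratic fields $K/\Q$ when $P(t)$ is a product of linear factors and one imaginary quadratic factor. In all these results the irreducible factors of $P(t)$ have degree at most $4$. Under Schinzel's hypothesis, arbitrary polynomials are allowed if $K/k$ is cyclic or of prime degree \cite{CTSSD98,Wei14}. The same conjecture is studied over global function fields, see for instance \cite{Tian}.

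When $P(t)$ has a factor of large degree, it is already difficult to show that one rational point leads to a Zariski dense set of them. This would follow from unirationality. Conic bundles with a rational point are unirational over local fields \cite{Kol}, and over any field of characteristic different from $2$ if there are at most seven degenerate geometric fibers \cite{KM}. See \cite{Bou} for finite fields.

Here we treat polynomials of arbitrary degree unconditionally, when $k$ has characteristic $p>0$ and the degree of $K$ is a power of $p$. We prove the following.

\begin{enumerate}[(1)]
\item Over any such field $k$, the variety $U$ is separably unirational if it has a rational point. The point need not be assumed if $P(t)$ is monic or of degree prime to $p$ (Theorem \ref{thm:uni}). The algebra $K$ need not be Galois, and its Galois group need not be solvable.
\item Suppose $k$ is a global field, $K$ is a field of degree $p$ and the irreducible factors of $P(t)$ are separable. If $U(k)\neq\emptyset$, then $U$ satisfies weak approximation outside an explicit finite set $S$ of places (Theorem \ref{thm:WA}). The set $S$ is empty if no place is totally ramified in $K$ and the divisor of $P(t)$ on some $\PP^1$-bundle over the curve with function field $k$ is, modulo $p$, supported on a smooth curve. In that case Colliot-Th\'el\`ene's conjecture holds for $U$ (see Corollary \ref{cor:WA}).
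\item Over an infinite field of characteristic $p$, every polynomial $P(t)$ has a substitution $P(g(u))$ all of whose irreducible factors have arbitrarily small relative degree (Corollary \ref{cor:smooth}). Over $\Q$ this problem goes back to Schinzel \cite{Sch}, and it was solved for quadratic polynomials by Bober, Fretwell, Martin and Wooley \cite{BFMW}.
\end{enumerate}

These results fall short of the full conjecture. They say nothing about number fields or about fields $K$ of degree prime to $p$. They do not describe approximation at the places of $S$. When $p\mid\deg P$ they do not in general decide whether $U(k)$ is empty, and there the Hasse principle can fail \cite{Vir}.

Two of the ideas we use are classical. One is to ask that $t-\theta$ be a norm for each root $\theta$ of $P(t)$, as in the descent and fibration methods \cite{DSW,HW}. The other is to obtain this by a substitution $t=g(u)$, as in the work of Mestre \cite{Mes} on conic bundles. Our substitution comes from an equation
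$$\psi(w)-a=\beta^Q(t-\theta),\qquad w,\beta\in k(\theta),\quad t\in k,$$
where $\psi$ is an additive polynomial such that the values of $\psi-a$ are norms, and $Q$ is a large power of $p$. For generic $\beta$, this equation in $(t,w)$ defines a curve which is a torsor under $\Ga$, whatever the degree of $\theta$. Such a curve is an affine line.

In Section \ref{sec2} we construct this base change and prove (1) and (3). In Section \ref{sec3} we let $\beta$ vary and apply the construction repeatedly, each time starting from the rational point found before. Together with a local computation this proves (2).

\bigskip
{\bf Terminology.} Throughout, $k$ is a field of characteristic $p>0$, with separable closure $k_s$ and algebraic closure $\bar k$. The letter $Q$ denotes a power of $p$. For a polynomial $\psi$, we write $\psi^{(Q)}$ for the polynomial obtained by raising its coefficients to the power $Q$. Weil restriction is denoted by $R_{F/k}$. An integral $k$-variety is \emph{separably unirational} if it receives a dominant separable rational map from an affine space over $k$.

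The \emph{index} $\ind(K)$ of a nonzero \'etale algebra $K=K_1\times\dots\times K_r$, where the $K_j$ are fields, is the greatest common divisor of the degrees $[K_j:k]$. It divides $\dim_kK$, and after an extension of the ground field it is replaced by one of its divisors. A unit of a commutative $k$-algebra $A$ is a \emph{$K$-norm} if it is the norm of a unit of $K\otimes_kA$. We use two elementary facts without further comment.
\begin{itemize}
\item The $K$-norms form a group which contains all $\ind(K)$-th powers, since it contains all $[K_j:k]$-th powers.
\item If $A$ is finite and free over a $k$-algebra $B$, then $N_{A/B}$ sends $K$-norms to $K$-norms, by transitivity of the norm.
\end{itemize}
Finally, $T$ is the torus $N_{K/k}(\z)=1$. The variety $U$ is a $T$-torsor over the open subset $P(t)\neq0$ of $\A^1_k$.

\section{The construction of the base change}\label{sec2}

Let $F$ be a nonzero \'etale $k$-algebra with basis $\omega_1,\dots,\omega_d$. Let $E=k(b_1,\dots,b_d)$ be a rational function field, and let
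$$\beta=b_1\omega_1+\dots+b_d\omega_d\in F_E:=F\otimes_kE$$
be the generic element of $F$. It is a unit. Let $\psi\in k[X]$ be a separable additive polynomial. We consider the closed subgroup
$$G_Q=\{(t,w):\ \psi^{(Q)}(w)=\beta^Qt\}\subset \Ga\times R_{F_E/E}\Ga$$
over $E$. The projection $t:G_Q\to\Ga$ is finite, \'etale and surjective, so $G_Q$ is smooth of dimension $1$.

\begin{lem}\label{lem:group}
For every sufficiently large $Q$, the group $G_Q$ is isomorphic to $\Ga$ over $E$.
\end{lem}

\begin{proof}
We first show that $G_1$ is geometrically connected. Let $\sigma_1,\dots,\sigma_d$ be the $k$-algebra homomorphisms $F\to\bar k$, and put $\beta_i=\sum_jb_j\sigma_i(\omega_j)$. The matrix $(\sigma_i(\omega_j))$ is invertible, so the $\beta_i$ are linearly independent over $\bar k$. Over an algebraic closure of $E$ containing $\bar k$, the group $G_1$ becomes
$$G=\{(t,w_1,\dots,w_d):\ \psi(w_i)=\beta_it\ \text{ for } 1\leq i\leq d\}.$$
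The kernel of $t:G\to\Ga$ is $\Lambda^d$, where $\Lambda\subset\bar k$ is the group of roots of $\psi$.

Suppose $G$ is disconnected. Then there is a nonzero locally constant homomorphism $\chi:G\to\F_p$. The identity component of $G$ maps onto $\Ga$, so $\chi$ is nonzero on $\Lambda^d$. Write its restriction as $\sum_i\chi_i(w_i)$ with $\chi_i:\Lambda\to\F_p$.

If $\chi_i\neq0$, let $f_i\in\bar k[X]$ be the scalar multiple of the additive polynomial $\prod_{\lambda\in\Ker\chi_i}(X-\lambda)$ which agrees with $\chi_i$ on $\Lambda$. Then $f_i^p-f_i$ has degree $\#\Lambda$ and vanishes on $\Lambda$. Hence $f_i^p-f_i=\xi_i\psi$ with $\xi_i\in\bar k^\times$. If $\chi_i=0$, put $f_i=0$ and $\xi_i=0$.

The homomorphism $h=\sum_if_i(w_i)-\chi$ from $G$ to $\Ga$ vanishes on $\Lambda^d$, so it is a polynomial in $t$. It satisfies
$$h^p-h=\Big(\sum_i\xi_i\beta_i\Big)t .$$
The right side has degree $1$, while the left side is constant or has degree divisible by $p$. This contradiction shows that $G$ is connected.

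A smooth connected unipotent group of dimension $1$ over a perfect field is isomorphic to $\Ga$ (\cite[Corollary 15.5]{Bor}, see also \cite{Rus}). Hence $G_1$ becomes isomorphic to $\Ga$ over $E^{1/Q}$ for all large $Q$. Apply the field isomorphism $E^{1/Q}\to E$, $x\mapsto x^Q$. We find that the $E$-group obtained by raising all coefficients of the equations of $G_1$ to the power $Q$ is isomorphic to $\Ga$.

It remains to identify this group with $G_Q$. The equations of $G_1$ are $H_1=\dots=H_d=0$, where
$$\psi\Big(\sum_jx_j\omega_j\Big)-\beta t=\sum_lH_l(t,x_1,\dots,x_d)\,\omega_l,\qquad H_l\in E[t,x_1,\dots,x_d].$$
Apply the ring endomorphism of $F_E[t,x_1,\dots,x_d]$ which fixes the variables and is the $Q$-th power map on $F_E$. This gives
$$\psi^{(Q)}\Big(\sum_jx_j\omega_j^Q\Big)-\beta^Qt=\sum_lH_l^{(Q)}(t,x_1,\dots,x_d)\,\omega_l^Q .$$
Since $F$ is \'etale, $\omega_1^Q,\dots,\omega_d^Q$ is again a basis of $F$. So the $H_l^{(Q)}$ are equations for $G_Q$.
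\end{proof}

\begin{prop}\label{prop:line}
Let $Q$ be as in Lemma \ref{lem:group}.
\begin{enumerate}[(1)]
\item For any field $E'\supset E$ and any $e\in F_{E'}$, the closed subscheme
$$\psi^{(Q)}(w)=\beta^Qt+e$$
of $\A^1\times R_{F_{E'}/E'}\A^1$ is isomorphic to $\A^1_{E'}$.
\item Let $A$ be a finite product of finite field extensions of $k$ whose maximal \'etale subalgebra is $F$. For any $e\in A_E$ there are $g\in E[u]$ and $w\in A_E[u]$ such that $dg/du$ is a nonzero constant and
$$\psi^{(Q)}(w(u))=\beta^Qg(u)+e .$$
\end{enumerate}
\end{prop}

\begin{proof}
The scheme in (1) is finite, \'etale and surjective over the $t$-line, and it is a torsor under $G_Q\cong\Ga$. Since $H^1(E',\Ga)=0$, it is an affine line. This proves (1). It also proves (2) for $e\in F_E$, because the derivative of an \'etale map $\A^1\to\A^1$ is a nonzero constant.

For the general case of (2), let $A_r\subset A_E$ be the $E$-span of the $p^r$-th powers. Then $A_0=A_E$, and $A_r\subset F_E$ for large $r$. Let $c\neq0$ be the coefficient of $X$ in $\psi^{(Q)}$. If $e\in A_r$, then $e-\psi^{(Q)}(e/c)\in A_{r+1}$. So any $e\in A_E$ can be written as $e_0+\psi^{(Q)}(w_0)$ with $e_0\in F_E$ and $w_0\in A_E$. We solve the equation for $e_0$ and add $w_0$ to $w$.
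\end{proof}

Next we choose $\psi$. This is the step which needs the hypothesis on $K$.

\begin{lem}\label{lem:psi}
Suppose $k$ is infinite and $\ind(K)$ is a power of $p$. There are a separable additive polynomial $\psi\in k[X]$ and an element $a\in k$ with the following property. For every $Q$ and every field $L\supset k$, every nonzero value of $\psi^{(Q)}(X)-a^Q$ on $L$ is a $K$-norm.
\end{lem}

\begin{proof}
Let $\Sigma$ be the set of $k$-algebra homomorphisms $K\to k_s$. Since $k$ is infinite, there is $\alpha\in K$ such that the elements $\sigma(\alpha)$, $\sigma\in\Sigma$, are linearly independent over $\F_p$. Indeed, this is a nonempty Zariski open condition on $\alpha$. For $i=0,1$ put
$$\Lambda_i=\Big\{\sum_{\sigma\in\Sigma}c_\sigma\sigma(\alpha):\ c_\sigma\in\F_p,\ \sum_\sigma c_\sigma=i\Big\}.$$
Both sets are Galois stable, $\Lambda_0$ is a group and $\Lambda_1$ is a coset of it. Hence $\psi=\prod_{\lambda\in\Lambda_0}(X-\lambda)$ is a separable additive polynomial over $k$, and
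$$\prod_{\lambda\in\Lambda_1}(X-\lambda)=\psi(X)-a$$
for some $a\in k$.

Let $\lambda=\sum c_\sigma\sigma(\alpha)\in\Lambda_1$. By linear independence, $\sigma\mapsto c_\sigma$ is constant on the orbits of $\Gal(k_s/k(\lambda))$ in $\Sigma$. As $\sum c_\sigma=1$, one of these orbits has cardinality prime to $p$. So the index of $K\otimes_kk(\lambda)$ over $k(\lambda)$ is prime to $p$. It also divides $\ind(K)$, so it is $1$.

Now let $B=k[X]/(\psi-a)$, which is a product of such fields $k(\lambda)$. We have shown that every unit of $B\otimes_kL$ is a $K$-norm. If $w\in L$ and $\psi(w)\neq a$, then $w-X$ is such a unit, and its norm to $L$ is $\psi(w)-a$. This proves the claim for $Q=1$. The same argument applies to $\alpha^Q$ in place of $\alpha$, and it yields the polynomial $\psi^{(Q)}-a^Q$.
\end{proof}

We also need a standard parametrization of the torus $T$. Let $N_1$ and $N_2$ be the norm maps from $K\otimes_kK$ to its first and second factor. Define
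$$\nu:R_{K\otimes K/k}\Gm\longrightarrow T,\qquad y\longmapsto N_1(y)/N_2(y).$$

\begin{lem}\label{lem:torus}
The morphism $\nu$ is smooth and surjective. It is surjective on $L$-points for every field $L\supset k$ such that $K\otimes_kL$ has index $1$ or is a cyclic field extension of $L$.
\end{lem}

\begin{proof}
Suppose $K_L=K\otimes_kL=\prod_jL_j$ has index $1$, and choose integers $m_j$ with $\sum_jm_j[L_j:L]=1$. For $\z\in T$, let $y(\z)$ have the component $(\z\otimes1)^{m_j}$ in $K_L\otimes_LL_j$. Then $N_1(y(\z))=\z$ and $N_2(y(\z))=1$. So $\nu$ has a homomorphic section over $L$. The case $L=k_s$ shows that $\nu$ is smooth and surjective.

Suppose $K_L/L$ is cyclic with generator $\gamma$. Identify $K_L\otimes_LK_L$ with $\prod_{\tau\in\Gal(K_L/L)}K_L$ by $x\otimes x'\mapsto(x\tau(x'))_\tau$. The element with component $y$ at $\gamma$ and $1$ elsewhere is sent by $\nu$ to $y/\gamma^{-1}(y)$. We conclude by Hilbert's Theorem 90.
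\end{proof}

We can now prove the first main theorem.

\begin{thm}\label{thm:uni}
Let $k$ be any field of characteristic $p$. Let $K$ be an \'etale $k$-algebra whose index is a power of $p$, and let $P(t)\in k[t]$ be any nonconstant polynomial. Suppose that one of the following conditions holds:
\begin{enumerate}[(a)]
\item $P(t)$ is monic;
\item $\deg P$ is prime to $p$;
\item $U(k)\neq\emptyset$.
\end{enumerate}
Then $U$ is separably unirational over $k$. In particular, if $k$ is infinite, then $U(k)$ is Zariski dense in $U$.
\end{thm}

\begin{proof}
We first reduce to (a). In case (b), let $c$ be the leading coefficient of $P(t)$, and choose $j$ such that $\ind(K)$ divides $1+j\deg P$. The leading coefficient of $P(c^jt)$ is then a $K$-norm, and we absorb it into $\z$. In case (c), let $(t_0,\z_0)\in U(k)$, let $n=\dim_kK$ and choose $m$ with $mn\geq\deg P$. The substitution $t=t_0+1/s$, $\z=\z_0\z'/s^m$ turns (\ref{eq:norm}) into
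$$s^{mn}P(t_0+1/s)/P(t_0)=N_{K/k}(\z'),$$
and the left side is a monic polynomial in $s$.

We may also assume that $k$ is infinite. Indeed, if $U$ is separably unirational over the function field of $\A^1_k$, then $U\times\A^1$ is separably unirational over $k$, and hence so is $U$.

Write $P=\prod_ip_i^{e_i}$ with distinct monic irreducible polynomials $p_i$. Let $A=\prod_ik[t]/(p_i)$, let $\theta\in A$ be the class of $t$, and let $F$ be the maximal \'etale subalgebra of $A$. Take $\psi$ and $a$ from Lemma \ref{lem:psi}. Take $Q$ as in Lemma \ref{lem:group} and divisible by $\ind(K)$. Proposition \ref{prop:line}(2) with $e=a^Q-\beta^Q\theta$ gives
$$\beta^Q\,(g(u)-\theta)=\psi^{(Q)}(w(u))-a^Q .$$
Both sides are units of $A\otimes_kE(u)$, which is a product of fields. The right side is a $K$-norm by Lemma \ref{lem:psi}, and $\beta^Q$ is a $K$-norm by the choice of $Q$. Hence $g(u)-\theta$ is a $K$-norm. Taking norms from each factor, we see that every $p_i(g(u))$ is a $K$-norm in $E(u)$. So $P(g(u))$ is a $K$-norm.

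Embed $k(t)$ in $E(u)$ by $t\mapsto g(u)$. This extension is separable, since $E(t)/k(t)$ is purely transcendental and $dg/du\neq0$. The generic fiber of $U\to\A^1$ has an $E(u)$-point, so it becomes isomorphic to $T$ over $E(u)$. We obtain a dominant separable rational map $\A^{d+1}\times T\dashrightarrow U$. By Lemma \ref{lem:torus}, $T$ is the image of an open subset of an affine space under a smooth morphism. The theorem follows.
\end{proof}

A different choice of $\psi$ gives the following result on smooth values.

\begin{cor}\label{cor:smooth}
Let $k$ be an infinite field of characteristic $p$, let $P(t)\in k[t]$ be nonconstant and let $\varepsilon>0$. There is a nonconstant $g\in k[u]$ such that every irreducible factor of $P(g(u))$ has degree at most $\varepsilon\deg g$.
\end{cor}

\begin{proof}
Let $p_i$, $A$, $\theta$ and $F$ be as in the last proof, and put $k_i=k[t]/(p_i)$. Take $\psi=X^{p^m}-X$, so that $\psi^{(Q)}=\psi$. Proposition \ref{prop:line}(2) gives
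$$\beta^Q(g(u)-\theta)=w(u)^{p^m}-w(u).$$
Specialize $(b_1,\dots,b_d)$ to a point of $k^d$ at which all coefficients are defined, and at which $\beta$ and the leading coefficient of $g$ are units. Each component $w_i\in k_i[u]$ of $w$ then has degree $p^{-m}\deg g$.

The irreducible factors $\varphi$ of $X^{p^m}-X$ over $\F_p$ have degree at most $m$. Up to a constant, $p_i(g(u))$ is the product of the polynomials $N_{k_i/k}(\varphi(w_i(u)))$. Each of them has degree at most $mp^{-m}\deg P\deg g$. Now take $m$ large.
\end{proof}

\section{The case $k$ global and $[K:k]=p$}\label{sec3}

In this section $k$ is a global field of characteristic $p$, and $K/k$ is a separable field extension of degree $p$, not necessarily Galois. We assume that \emph{the irreducible factors of $P(t)$ are separable}. For a place $v$ of $k$, let $\cO_v$ be the ring of integers of the completion $k_v$, and let $K_v=K\otimes_kk_v$. If $K_v$ is not a field, it has index $1$ because $p$ is prime. If $K_v$ is a field, then it is either unramified over $k_v$, and we call $v$ \emph{inert}, or it is totally ramified.

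\begin{defi}\label{def:S}
We say that $P(t)$ is \emph{regular} at $v$ if $\PP^1_{k_v}$ has a model isomorphic to $\PP^1_{\cO_v}$ with the following property: the reduced union of those components of the divisor of $P(t)$ whose multiplicity is prime to $p$ is a regular scheme. Let $S$ be the set of places which are totally ramified in $K$, together with the inert places at which $P(t)$ is not regular.
\end{defi}

The set $S$ is finite. Indeed, for almost all $v$, the above union on the standard model is \'etale over $\cO_v$.

\begin{thm}\label{thm:WA}
If $U(k)\neq\emptyset$, then $U(k)$ is dense in $\prod_{v\notin S}U(k_v)$.
\end{thm}

By Theorem \ref{thm:uni}, the hypothesis holds whenever $P(t)$ is monic or $p\nmid\deg P$. We fix some notation and prove three lemmas before the proof of Theorem \ref{thm:WA}.

Write $P=c\,h^p\prod_{i=1}^rp_i^{e_i}$, where $c\in k^\times$, $h\in k[t]$, the $p_i$ are distinct monic irreducible polynomials and $0<e_i<p$. The case $r=0$ will be trivial, so assume $r\geq1$. Put
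$$f(x,y)=c\,y^{e_\infty}\prod_{i=1}^r\big(y^{\deg p_i}p_i(x/y)\big)^{e_i},$$
where $0\leq e_\infty<p$ is chosen so that $p\mid\deg f$. Then $P(x/y)/f(x,y)$ is a $p$-th power in $k(x,y)$.

Let $A$ be the product of the fields $k[t]/(p_i)=k(\theta_i)$, with one more factor $k$ if $e_\infty>0$. Let $\ell:k^2\to A$ be the linear map with components $x-\theta_iy$, and with component $y$ on the extra factor. So $f/c$ is a product of powers of the norms of the components of $\ell$. Over any extension of $k$, the element $\ell(\x)$ is a unit exactly when $f(\x)\neq0$.

Let $\widetilde K$ be the Galois closure of $K/k$. A Sylow $p$-subgroup of $\Gal(\widetilde K/k)$ has order $p$. Let $k'$ be its fixed field. Then $[k':k]$ is prime to $p$, and
$$K\otimes_kk'=\widetilde K=k'[X]/(X^p-X-a)$$
for some $a\in k'$. Put $F=A\otimes_kk'$ and view $\ell$ as a map to $F$. Every unit of $F$ of the form $w^p-w-a$ is a $K$-norm, namely the norm of $w-X$.

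Let
$$\mathcal R=\{\x\in k^2:\ f(\x)\text{ is nonzero and is a $K$-norm}\}.$$
If a unit of $A$ becomes a $K$-norm in $F$, then its $[k':k]$-th power and its $p$-th power are $K$-norms in $A$, so it is a $K$-norm in $A$. Therefore, for $\x\in k^2$,
\begin{equation}\label{eq:R}
\x_0\in\mathcal R\ \text{ and }\ \ell(\x)/\ell(\x_0)\text{ is a $K$-norm in }F\quad\Longrightarrow\quad\x\in\mathcal R .
\end{equation}

Fix $Q\geq p$ for which Lemma \ref{lem:group} holds for this $F$ and $\psi=X^p-X$. For each place $v$ put $F_v=F\otimes_kk_v$ and
$$\cN_v=\{\beta^{-Q}(w^p-w-a):\ \beta\in F_v^\times,\ w\in F_v\}\cap F_v^\times .$$
This set is open, since $w\mapsto w^p-w$ is an open map. For $\x,\y\in k_v^2$ with $f(\x)f(\y)\neq0$, we write
$$\x\to\y\quad\text{if}\quad\ell(\y)/\ell(\x)\in\cN_v .$$
This is an open condition on the pair $(\x,\y)$. The first lemma says that one such step can be made globally.

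\begin{lem}\label{lem:move}
Let $\x_0\in\mathcal R$ and let $\Sigma$ be a nonempty finite set of places. For each $v\in\Sigma$, let $\y_v\in k_v^2$ satisfy $\x_0\to\y_v$. Then $(\y_v)_{v\in\Sigma}$ lies in the closure of $\mathcal R$ in $\prod_{v\in\Sigma}k_v^2$.
\end{lem}

\begin{proof}
Let $Z\subset\A^2\times R_{F/k}\Gm\times R_{F/k}\A^1$ be the variety of triples $(\x,\beta,w)$ with
$$w^p-w-a=\beta^Q\,\ell(\x)/\ell(\x_0).$$
It is finite and \'etale over $\A^2\times R_{F/k}\Gm$. So it is smooth, and each of its components maps onto $\A^2\times R_{F/k}\Gm$.

Complete $\x_0$ to a basis $\x_0,\x_1$ of $k^2$ and write $\x=t\x_0+s\x_1$. The generic fiber of the map $(\beta,s)$ on $Z$ is the curve
$$w^p-w=\beta^Qt+\big(a+\beta^Qs\,\ell(\x_1)/\ell(\x_0)\big)$$
over $E(s)$. It is an affine line by Proposition \ref{prop:line}(1). Hence $Z$ is irreducible and $k$-rational. Being smooth, it satisfies weak approximation.

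By hypothesis, $Z$ has a $k_v$-point above $\y_v$ for each $v\in\Sigma$. Let $(\x,\beta,w)\in Z(k)$ be close to these points. Then $f(\x)\neq0$, and $\ell(\x)/\ell(\x_0)=\beta^{-Q}(w^p-w-a)$ is a $K$-norm. So $\x\in\mathcal R$ by (\ref{eq:R}).
\end{proof}

Write $F_v$ as a product of local fields $L$. Then $\cN_v$ is the product of the sets
$$\cN(L,a)=\{\beta^{-Q}(w^p-w-a):\ \beta\in L^\times,\ w\in L\}\cap L^\times ,$$
each of which is stable under multiplication by $Q$-th powers.

\begin{lem}\label{lem:N}
\begin{enumerate}[(1)]
\item If $K_v$ is not a field, then $\cN_v=F_v^\times$.
\item If $v$ is inert, then each $\cN(L,a)$ contains $\cO_L^\times$. Moreover, there is an element $\rho\in k_v$ with $v(\rho)=-p$ which lies in $\cN(L,a)$ for all factors $L$ of $F_v$.
\end{enumerate}
\end{lem}

\begin{proof}
The set $\cN(L,a)$ does not change if we add an element $w_0^p-w_0$ to $a$, or multiply $a$ by an element of $\F_p^\times$. By Artin--Schreier theory it depends only on the $L$-algebra $L[X]/(X^p-X-a)=K_v\otimes_{k_v}L$. By Hensel's lemma, every element of the maximal ideal $\mathfrak m_L$ has the form $w^p-w$.

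If this algebra is not a field, it is split and we may take $a=0$. Then $\cN(L,a)$ contains $\mathfrak m_L\setminus\{0\}$, so it is equal to $L^\times$. This proves (1).

If $v$ is inert, then $K_v=k_v[X]/(X^p-X-a_v)$ for a unit $a_v\in\cO_v^\times$, and $\cN(L,a)=\cN(L,a_v)$. This set contains $-a_v+\mathfrak m_L$. The residue field of $L$ is perfect, so multiplying by $Q$-th powers gives all units. For a uniformizer $\pi$ of $k_v$, we may take $\rho=\pi^{-p}-\pi^{-1}-a_v$.
\end{proof}

\begin{lem}\label{lem:chain}
Let $v\notin S$. Let $\x,\y\in k_v^2$ be such that $f(\x)$ and $f(\y)$ are $K$-norms in $k_v$. Then there is a finite chain
$$\x=\y_0\to\y_1\to\dots\to\y_m\qquad\text{with }\ \y_m\in k_v^\times\,\y .$$
\end{lem}

\begin{proof}
If $K_v$ is not a field, then $\x\to\y$ by Lemma \ref{lem:N}(1). So let $v$ be inert. Choose a basis of $k_v^2$ which gives a model as in Definition \ref{def:S}. A chain may be multiplied by a scalar, so we may assume that $\x$ and $\y$ are primitive vectors of $\cO_v^2$. In the new coordinates write
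$$f=c_v\prod_jg_j^{n_j},\qquad 0<n_j<p,$$
where $c_v\in k_v^\times$ and the $g_j$ are pairwise nonproportional primitive forms over $\cO_v$, irreducible over $k_v$.

The irreducible components of a regular scheme are regular and pairwise disjoint. This has three consequences.
\begin{itemize}
\item The special fiber meets every curve $g_j=0$, so its multiplicity in the divisor of $P(t)$ is divisible by $p$. That is, $p\mid v(c_v)$.
\item For a primitive vector $\mathbf u$, at most one of the values $g_j(\mathbf u)$ is a nonunit.
\item If $\deg g_j\geq2$ and $g_j(\mathbf u)$ is a nonunit, then $v(g_j(\mathbf u))=1$.
\end{itemize}
To see the last point, choose coordinates with $\mathbf u=(0,1)$. By Hensel's lemma, the reduction of $g_j$ is a constant multiple of a power of an irreducible form, hence of $x^{\deg g_j}$. The curve $g_j=0$ is regular, so $g_j(x,1)\notin(\pi,x)^2$, where $\pi$ is a uniformizer of $k_v$. Therefore $v(g_j(0,1))=1$.

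Since $K_v/k_v$ is unramified, the $K$-norms in $k_v$ are the nonzero elements of valuation divisible by $p$. Let $\Omega$ be the set of primitive vectors $\mathbf u$ such that $f(\mathbf u)$ is a $K$-norm. We conclude that a primitive vector $\mathbf u$ lies in $\Omega$ exactly in the following two cases. Either all $g_j(\mathbf u)$ are units, or there is a single exception $j$, for which $g_j$ is linear and $v(g_j(\mathbf u))$ is a positive multiple of $p$.

Let $\mathbf u,\mathbf u'\in\Omega$ and let $L$ be a factor of $F_v$. It contains a factor $L_j$ of $A\otimes_kk_v$, which corresponds to one of the forms $g_j$. The $L$-component of $\ell(\mathbf u')/\ell(\mathbf u)$ lies in $L_j$, and its norm from $L_j$ to $k_v$ is $g_j(\mathbf u')/g_j(\mathbf u)$. So this component is a unit if $\deg g_j\geq2$, and it equals $g_j(\mathbf u')/g_j(\mathbf u)$ if $g_j$ is linear. Lemma \ref{lem:N}(2) now gives two kinds of steps in $\Omega$.
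\begin{enumerate}[(i)]
\item If $v(g_j(\mathbf u'))\equiv v(g_j(\mathbf u))\pmod Q$ for all $j$, then $\mathbf u\to\mathbf u'$.
\item If $v(g_j(\mathbf u))>0$, then there is $\mathbf u'\in\Omega$ with $\mathbf u\to\mathbf u'$ and
$$v(g_j(\mathbf u'))=v(g_j(\mathbf u))+Q-p>0 .$$
\end{enumerate}
For (ii), complete the linear form $g_j$ to a basis $g_j,g'$ of the linear forms over $\cO_v$. Define $\mathbf u'$ by $g_j(\mathbf u')=\pi^Q\rho\,g_j(\mathbf u)$ and $g'(\mathbf u')=g'(\mathbf u)$. Then $\mathbf u'\equiv\mathbf u\pmod\pi$, so the other forms $g_i$ take unit values at both vectors.

Call $\mathbf u\in\Omega$ \emph{central} if $Q$ divides every $v(g_j(\mathbf u))$. The valuations in (ii) are multiples of $p$, and each step lowers them by $p$ modulo $Q$. So a chain of such steps, possibly empty, leads from $\x$ to a central vector $\x'$. In the same way, a chain leads from $\y$ to a central vector $\y'$. Continuing this second chain, we reach a vector $\y''$ with $v(g_j(\y''))\equiv v(g_j(\y))\pmod Q$ for all $j$. If $\y$ is central, we simply take $\y'=\y''=\y$. By (i) we obtain
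$$\x\to\dots\to\x'\to\y'\to\dots\to\y''\to\y .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:WA}]
Let $(t_0,\z_0)\in U(k)$. Let $\Sigma$ be a nonempty finite set of places disjoint from $S$, and let $(t_v,\z_v)\in U(k_v)$ for $v\in\Sigma$.

We claim that there is $t\in k$, arbitrarily close to $t_v$ for all $v\in\Sigma$, such that $P(t)$ is a $K$-norm. If $r=0$, then $c$ is a $K$-norm and the claim is clear. So let $r\geq1$. Then $\x_0=(t_0,1)$ lies in $\mathcal R$. For each $v\in\Sigma$, Lemma \ref{lem:chain} gives a chain
$$\x_0=\y_{v,0}\to\y_{v,1}\to\dots\to\y_{v,m}\in k_v^\times\,(t_v,1).$$
Since $1\in\cN_v$, we may repeat terms and assume that $m$ does not depend on $v$.

We show by induction on $i$ that $(\y_{v,i})_{v\in\Sigma}$ lies in the closure of $\mathcal R$. This is clear for $i=0$. Suppose it holds for some $i<m$. The relation $\to$ is open, so there is $\x\in\mathcal R$ with $\x\to\y_{v,i+1}$ for all $v\in\Sigma$. Lemma \ref{lem:move}, applied to $\x$, gives the assertion for $i+1$.

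Now take $(x,y)\in\mathcal R$ close to $(\y_{v,m})_{v\in\Sigma}$. Then $t=x/y$ is close to each $t_v$. In particular $P(t)\neq0$, and $P(t)/f(x,y)$ is a $p$-th power. This proves the claim.

The morphism $U\to\A^1$ is smooth. By the implicit function theorem, the fiber $U_t$ has a $k_v$-point close to $(t_v,\z_v)$ for each $v\in\Sigma$. This fiber has a $k$-point, so it is isomorphic to $T$. For $v\in\Sigma$ the algebra $K_v$ has index $1$ or is a cyclic field extension. By Lemma \ref{lem:torus}, the map $\nu$ is surjective on $k_v$-points. Its source is an open subset of an affine space, so $T(k)$ is dense in $\prod_{v\in\Sigma}T(k_v)$. This completes the proof.
\end{proof}

If $S=\emptyset$ and $U(k)\neq\emptyset$, then every smooth model of $U$ satisfies weak approximation. Here is a concrete family over $k=\F_q(\tau)$, where $q$ is any power of $p$.

\begin{cor}\label{cor:WA}
Let $K/\F_q(\tau)$ be a separable extension of degree $p$ in which no place is totally ramified. Let $d,e\geq1$ with $p\mid de$, and let
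$$P=t^d+a_1(\tau)t^{d-1}+\dots+a_d(\tau),\qquad a_i\in\F_q[\tau],\quad\deg a_i\leq ie,$$
be separable in $t$. Put $\widetilde P(\tau',t')={\tau'}^{de}P(1/\tau',\,t'/{\tau'}^e)$. Suppose that the affine curves $P(\tau,t)=0$ and $\widetilde P(\tau',t')=0$ are smooth over $\F_q$. Then $U(k)$ is nonempty and dense in $\prod_vU(k_v)$, the product being over all places. In particular, Colliot-Th\'el\`ene's conjecture holds for any smooth proper model of $U$.
\end{cor}

\begin{proof}
Since $P$ is monic, $U(k)\neq\emptyset$ by Theorem \ref{thm:uni}. At a finite place, use the model with coordinate $t$. The divisor of $P$ is supported on the regular curve $P=0$ and on the section $t=\infty$, and these are disjoint. At the place $\tau=\infty$, put $\tau'=1/\tau$ and use the coordinate $t'=t/\tau^e$. Then $P={\tau'}^{-de}\widetilde P$, where $\widetilde P\in\F_q[\tau',t']$ is monic in $t'$. The special fiber has multiplicity $-de$, which is divisible by $p$, and the same argument applies. Hence $S=\emptyset$, and we apply Theorem \ref{thm:WA}.
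\end{proof}

\begin{exam}
Let $K=\F_{q^p}(\tau)$. Let $d$ be any positive integer prime to $p$, and let $B\in\F_q[\tau]$ be a nonconstant squarefree polynomial whose degree is divisible by $dp$. By Corollary \ref{cor:WA}, the variety
$$t^d-B(\tau)=N_{K/k}(\z)\neq0$$
has rational points and satisfies weak approximation. By Eisenstein's criterion, $t^d-B$ is irreducible over $K$. So the degenerate fiber lies over a closed point of degree $d$, and none of its $p$ geometric components is defined over the residue field of that point.
\end{exam}

\end{document}
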